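# A short proof of Gårding's theorem for posynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anari proved that if a homogeneous posynomial $p$ of degree $d$ has no zeros on a product of right half-planes, then $p^{1/d}$ is concave on the positive orthant. We give a one-page proof, which applies the maximum modulus principle once and Harnack's inequality once. It uses no rule of signs, no counting of crossings and no integral representation. The proof also gives the inequality $\operatorname{Re}\,p(z)^{1/d}\ge p(\operatorname{Re}z)^{1/d}$, and it extends from finite sums of monomials to integrals.

## 1. Introduction

Let $\mathbb H=\{\zeta\in\mathbb C:\operatorname{Re}\zeta>0\}$. A *homogeneous posynomial of degree $d>0$* is a nonempty finite sum

$$
p(z)=\sum_{a\in\mathcal A}c_a z^a,\qquad c_a>0,\quad a\in\mathbb R_{\ge0}^n,\quad a_1+\dots+a_n=d,
$$

where $z^a=\prod_j z_j^{a_j}$ is defined by the principal logarithm. We call $p$ *stable* if it has no zero in $\mathbb H^n$.

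**Theorem 1** (Anari [3]). *If $p$ is a stable homogeneous posynomial of degree $d>0$, then $p^{1/d}$ is concave on $\mathbb R_{>0}^n$. In particular, $\log p$ is concave there.*

### Previous work

For polynomials, Theorem 1 is due to Gårding [6]. Real exponents matter because they give the sharp link between zero-free sectors and fractional log-concavity (Corollary 3 below). Alimohammadi, Anari, Shiragur and Vuong [2] had established that link for polynomials with a loss of a factor of two.

To our knowledge, the proof in [3] is the only previous proof of Theorem 1. It has five parts:

1. Descartes' rule of signs is proved for real exponents.
2. A count of level crossings extends a theorem of Sendov and Sendov [9], on monotonicity of the argument along rays, to real exponents.
3. Restriction to a monomial curve, with a rotation to obtain zero-freeness on the slit plane, bounds the argument of $p$.
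4. The Pick representation of complete Bernstein functions gives concavity in positive directions.
5. A perspective construction gives concavity in all directions.

### What is new

We keep Anari's plan of bounding the argument of $p$ along a monomial curve and deducing concavity from that bound. We replace the proofs of both halves.

- Parts 1 and 2 become the maximum modulus principle for the single quotient $f(w+i)/f(w-i)$.
- Part 3 becomes a direct substitution. No rotation or slit plane is needed, because we evaluate $p$ only on $\mathbb H^n$.
- Parts 4 and 5 become one line of Harnack's inequality and a second-order Taylor expansion. This treats all directions at once.

The proof has no induction and no case analysis. It also gives two statements not in [3]: the inequality (4) below, and the theorem for integrals of monomials (Theorem 4).

Besides basic facts about holomorphic functions, we use two textbook results (see [1]).

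- **Maximum modulus principle.** A function holomorphic near a closed rectangle attains its largest modulus over the rectangle on the boundary.
- **Harnack's inequality.** If $v$ is positive and harmonic on the unit disc, then $v(\rho)\le\frac{1+\rho}{1-\rho}\,v(0)$ for $0\le\rho<1$.

Taking $v(\omega)=u\big(\frac{1+\omega}{1-\omega}\big)$ transfers Harnack's inequality to the half-plane: every positive harmonic function $u$ on $\mathbb H$ satisfies

$$
u(t)\le t\,u(1)\qquad(t\ge1).\tag{1}
$$

## 2. The proof

**Lemma 2.** *Let $f(w)=\sum_k b_ke^{\lambda_kw}$ be a nonempty finite sum with $b_k>0$ and $\lambda_k\in\mathbb R$. Put $\lambda_-=\min_k\lambda_k$ and $\lambda_+=\max_k\lambda_k$. Suppose that $f=e^F$ on a strip $|\operatorname{Im}w|<h$ with $h>1$, where $F$ is holomorphic on the strip and real on $\mathbb R$. Then*

$$
\lambda_-\le\operatorname{Im}F(i)\le\lambda_+ .
$$

*Proof.* Write $w=s+it$. As $s\to\pm\infty$, the terms with exponent $\lambda_\pm$ dominate, so

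$$
\frac{|f(s+it)|}{f(s)}\to1
\quad\text{and}\quad
\frac{f'(s+it)}{f(s+it)}\to\lambda_\pm,
\qquad\text{uniformly for }|t|\le2.\tag{2}
$$

Hence

$$
\varphi(s):=\operatorname{Im}F(s+i)=\int_0^1\operatorname{Re}\frac{f'(s+it)}{f(s+it)}\,dt\ \longrightarrow\ \lambda_\pm\qquad(s\to\pm\infty).
$$

It therefore suffices to show that $\varphi$ is nondecreasing.

Consider

$$
R(w)=\frac{f(w+i)}{f(w-i)},\qquad 0\le\operatorname{Im}w\le1 .
$$

The numerator and denominator are entire, and the denominator has no zero on this closed strip. On the two edges,

$$
|R(s)|=1,\qquad |R(s+i)|=\frac{|f(s+2i)|}{f(s)}\le1 .
$$

The first relation holds because $f(s-i)=\overline{f(s+i)}$, and the second is the triangle inequality. By (2), $|R|\to1$ uniformly at both ends of the strip. The maximum modulus principle on the rectangles $|s|\le T$, $0\le t\le1$, with $T\to\infty$, gives $|R|\le1$ on the whole strip.

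Near the real axis, $R$ has the logarithm $F(w+i)-F(w-i)$, whose imaginary part at $w=s$ is $2\varphi(s)$. Its real part $\log|R|$ is zero on the axis and nonpositive just above it. The Cauchy–Riemann equations give

$$
2\varphi'(s)=-\frac{\partial}{\partial t}\log|R(s+it)|\,\Big|_{t=0}\ge0 .\qquad\blacksquare
$$

*Proof of Theorem 1.* The function $p$ has no zero on the convex set $\mathbb H^n$ and is positive on $\mathbb R^n_{>0}$. So it has a holomorphic logarithm $L$ on $\mathbb H^n$ that is real on $\mathbb R_{>0}^n$. Put $P=e^{L/d}$, which extends $p^{1/d}$ holomorphically to $\mathbb H^n$. For $t>0$, both $L(tz)$ and $L(z)+d\log t$ are logarithms of $p(tz)$ that are real on $\mathbb R_{>0}^n$. They therefore agree, and $P(tz)=tP(z)$.

**Step 1: $P$ has positive real part.** Let $z\in\mathbb H^n$, and write $z_j=r_je^{i\theta_j}$ with $r_j>0$ and $|\theta_j|<\pi/2$. For some $h>1$, the curve

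$$
\gamma(w)=(r_1e^{\theta_1w},\dots,r_ne^{\theta_nw})
$$

lies in $\mathbb H^n$ whenever $|\operatorname{Im}w|<h$. It has positive coordinates for real $w$, and $\gamma(i)=z$. Along it,

$$
p(\gamma(w))=\sum_{a\in\mathcal A}c_ar^a\,e^{\langle a,\theta\rangle w}.
$$

Lemma 2, applied to this sum with $F=L\circ\gamma$, gives

$$
|\operatorname{Im}L(z)|\le\max_{a\in\mathcal A}|\langle a,\theta\rangle|\le d\max_j|\theta_j|<\frac{d\pi}2 .\tag{3}
$$

Thus $\operatorname{Re}P>0$ on $\mathbb H^n$.

**Step 2: $P$ is concave.** Fix $x\in\mathbb R_{>0}^n$ and $y\in\mathbb R^n$. By Step 1, $u(\zeta)=\operatorname{Re}P(\zeta x+iy)$ is positive and harmonic on $\mathbb H$. Homogeneity and (1) give, for $t\ge1$,

$$
\operatorname{Re}P(x+iy/t)=\frac{u(t)}t\le u(1)=\operatorname{Re}P(x+iy).
$$

Letting $t\to\infty$, we obtain

$$
P(x)\le\operatorname{Re}P(x+iy).\tag{4}
$$

Now replace $y$ by $\varepsilon y$. Since $P$ is real on $\mathbb R_{>0}^n$, Taylor expansion gives

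$$
P(x)\le\operatorname{Re}P(x+i\varepsilon y)=P(x)-\frac{\varepsilon^2}2\,y^{\mathsf T}\nabla^2P(x)\,y+O(\varepsilon^3).
$$

Hence $y^{\mathsf T}\nabla^2P(x)\,y\le0$ for all $x\in\mathbb R^n_{>0}$ and $y\in\mathbb R^n$, so $P=p^{1/d}$ is concave on $\mathbb R_{>0}^n$. The logarithm is increasing and concave, so $\log p=d\log P$ is concave too. $\blacksquare$

## 3. Consequences

Nothing in this section is needed for Theorem 1.

### Sectors

The sharp sector statement follows exactly as in [3].

**Corollary 3** (Anari [3]). *Let $0<\alpha\le1$. Let $p$ be a homogeneous posynomial of degree $d>0$ with no zero on $\Gamma_\alpha^n$, where $\Gamma_\alpha=\{\zeta\ne0:|\arg\zeta|<\alpha\pi/2\}$. Then $p(x_1^\alpha,\dots,x_n^\alpha)^{1/(\alpha d)}$ and $\log p(x_1^\alpha,\dots,x_n^\alpha)$ are concave on $\mathbb R_{>0}^n$.*

*Proof.* The map $\zeta\mapsto\zeta^\alpha$ sends $\mathbb H$ to $\Gamma_\alpha$. So $p(z_1^\alpha,\dots,z_n^\alpha)$ is a stable homogeneous posynomial of degree $\alpha d$, and Theorem 1 applies. $\blacksquare$

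### A quantitative form of stability

Since $|p|=|P|^d$, inequality (4) shows that every stable homogeneous posynomial satisfies

$$
|p(z)|\ge p(\operatorname{Re}z)\qquad(z\in\mathbb H^n).
$$

Conversely, this inequality implies stability, so the two are equivalent. For polynomials the inequality is well known; see Gurvits [7].

### Integrals of monomials

**Theorem 4.** *Let $d>0$, and let $\mu$ be a nonzero finite positive Borel measure on $\{a\in\mathbb R^n_{\ge0}:\sum_ja_j=d\}$. If $p(z)=\int z^a\,d\mu(a)$ has no zero in $\mathbb H^n$, then (4) holds and $p^{1/d}$ is concave on $\mathbb R_{>0}^n$.*

*Proof.* The function $p$ is holomorphic on $\mathbb H^n$, positive on $\mathbb R^n_{>0}$ and homogeneous of degree $d$. In Step 1, the exponential sum becomes the entire function

$$
f(w)=\int e^{\lambda w}\,d\nu(\lambda),
$$

where $\nu$ is the image of $r^a\,d\mu(a)$ under $a\mapsto\langle a,\theta\rangle$. Let $\lambda_-$ and $\lambda_+$ be the least and greatest points of the support of $\nu$. Then $|\lambda_\pm|\le d\max_j|\theta_j|$, as (3) requires.

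The proof of Lemma 2 used finiteness of the sum only for (2), so it remains to check (2). Let $\nu_s$ be the probability measure $e^{\lambda s}\,d\nu(\lambda)/f(s)$. For $s,\delta>0$,

$$
\nu_s\big((-\infty,\lambda_+-2\delta]\big)\le e^{-\delta s}\,\frac{\nu(\mathbb R)}{\nu([\lambda_+-\delta,\lambda_+])}.
$$

So $\nu_s$ concentrates at $\lambda_+$ as $s\to+\infty$. Symmetrically, it concentrates at $\lambda_-$ as $s\to-\infty$. The functions $e^{i\lambda t}$ and $\lambda e^{i\lambda t}$ are Lipschitz in $\lambda\in[\lambda_-,\lambda_+]$, uniformly for $|t|\le2$. Therefore, uniformly for such $t$,

$$
\frac{f(s+it)}{f(s)}=\int e^{i\lambda t}\,d\nu_s\to e^{i\lambda_\pm t},
\qquad
\frac{f'(s+it)}{f(s)}=\int\lambda e^{i\lambda t}\,d\nu_s\to\lambda_\pm e^{i\lambda_\pm t}.
$$

This gives (2), and the rest of Section 2 applies unchanged. $\blacksquare$

## 4. Sources of the ideas

**Lemma 2.** The monotonicity of $\varphi$ is the ray monotonicity of [9] and [3], written in logarithmic coordinates. Our proof of it adapts the reflection comparison that Michelen and Sahasrabudhe [8, Section 4] and Eremenko and Fryntov [5, Lemma 1] used for central limit theorems. They compare $\log|f|$ with its reflection in a region where both are harmonic, and [5, Lemma 1] accordingly gives monotonicity on half of the zero-free strip. That would lose a factor of two here. Our observation is that only the denominator of $R$ must be zero-free. The numerator may vanish, so the comparison works on the full strip.

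Zero-freeness inside the strip is needed. The ray theorem in [3, Section 2] is stated assuming only that there are no zeros on the ray. In that form it fails: $1+u^2$ equals $1-i\rho^2$ at $u=\rho e^{3\pi i/4}$, and its argument decreases in $\rho$. This does not affect the main theorem of [3], where the ray theorem is applied only to functions with no zeros in the slit plane.

**Step 2.** Deducing concavity from homogeneity and a half-plane mapping property goes back at least to Epstein [4], who, like [3], used an integral representation. The inequality $u(1)\ge\lim_{t\to\infty}u(t)/t$ that we use instead is a form of Julia's lemma.
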